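# A short proof of the categorification of Malle's Fourier matrices for $G(d,1,N)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lacabanne proved that the modular datum of every family of unipotent characters of $G(d,1,N)$ comes from a non-degenerate (super)fusion category built from quantum $\mathfrak{gl}_n$. We give a short proof, for the same categories and the same pivotal structures. We first express the unnormalized $S$-matrix through minors of the discrete Fourier transform. Unitarity then yields the action of the transparent object, non-degeneracy, the normalization and the fusion rules.

## 1. The theorem

### 1.1. The matrices

Fix $d\ge1$, put $\xi=e^{\pi\mathrm i/d}$, and let $q$ be a primitive $2d$-th root of unity. Write $|a|$ for the sum of all entries of a tuple $a$. For $1\le n\le d$ and $a,b\in\mathbb Z^n$, put
$$F_q(a,b)=d^{-n/2}\det\big(q^{2a_jb_k}\big)_{j,k},\qquad t_q(a)=\prod_j q^{a_j^2+da_j}.$$
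Both depend only on the entries modulo $d$. Let
$$I_n=\{a\in\mathbb Z^n: 0\le a_1<\dots<a_n<d\},$$
which we also view as the set of $n$-element subsets of $\mathbb Z/d$. On $I_n\times I_n$, the matrix $F_q$ is the $n$-th exterior power of the discrete Fourier matrix $(q^{2jk}/\sqrt d)_{0\le j,k<d}$. It is therefore symmetric and unitary. For $p\in\mathbb Z$, let $o_{n,p}\in I_n$ be the subset $\{p,p+1,\dots,p+n-1\}$.

A family of unipotent characters of $G(d,1,N)$ determines integers $1\le n_1,\dots,n_r\le d$ with $\sum n_i=md+1$. Its members are indexed by
$$\Xi=\Big\{f\in I_{n_1}\times\dots\times I_{n_r}:\ |f|\equiv m\tbinom d2 \pmod d\Big\}.$$
Put $K(f,g)=\prod_iF_{\xi^{-1}}(f_i,g_i)$. Malle's Fourier matrix and Frobenius eigenvalues ([Ma], in the form given in [C, §3] and [L, §4.1]) are
$$\mathcal S_{fg}=\gamma\,\mathrm{sg}(f)\,\mathrm{sg}(g)\,\sqrt d\,K(f,g),\qquad \mathrm{Fr}(f)=e^{2\pi\mathrm i\,m(1-d^2)/12}\prod_i t_{\xi^{-1}}(f_i).$$
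Here $\gamma=(-1)^{m(d-1)}\mathrm i^{-m\binom{d-1}2}$ is a fourth root of unity, and the $\mathrm{sg}(f)$ are signs whose values will not matter.

### 1.2. Categorification

We use the conventions of [L, L1]. A superfusion category has $\mathbb Z/2$-graded Hom spaces, even structure morphisms, and the Koszul sign in the interchange law [BE]. A fusion category is the case with no odd morphisms. Isomorphisms may be even or odd, and an odd isomorphism $X\cong Y$ imposes $[X]=-[Y]$ in the Grothendieck ring $\mathrm{Gr}$. All our simple objects have endomorphism ring $\mathbb C$.

Let $\mathcal A$ be a braided pivotal (super)fusion category, not necessarily spherical. Traces are right traces, and the twist $\theta_X$ is the right partial trace of the braiding $c_{X,X}$. An object is *transparent* if its double braiding with every object is the identity. The category is *non-degenerate* if every transparent simple object is isomorphic to $\mathbf 1$.

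Choose representatives $X_i$ $(i\in I)$ of the simple objects, with $X_o=\mathbf 1$, and put
$$S_{ij}=\operatorname{Tr}(c_{X_j,X_i}c_{X_i,X_j}),\qquad \dim\mathcal A=\sum_i|\dim X_i|^2,\qquad \mathbb S=\frac{S}{\sqrt{\dim\mathcal A\cdot\dim\bar{\mathbf 1}}}.$$
Here $\bar{\mathbf 1}=X_{\bar o}$ is characterized by $S_{\bar oj}=\dim X_{\bar o}\,\dim X_j^*$ for all $j$. Its existence and uniqueness will come out of the proof.

Let $U$ be a matrix and $t$ a vector, both indexed by $I$. We say that $\mathcal A$ **categorifies** $(U,t,o)$ if it is non-degenerate and there are a fourth root of unity $\omega$ and signs $\sigma_i$, with $\sigma_o=1$, such that:

- **(C1)** $\mathbb S_{ij}=\omega\,\sigma_i\sigma_jU_{ij}$.
- **(C2)** $\theta_{X_i}=t_i/t_o$.
- **(C3)** $\mathrm{Gr}(\mathcal A)$ is the fusion ring of $U$ with unit $o$. Precisely, the basis $\beta_i=\sigma_i[X_i]$ satisfies
$$\beta_i\beta_j=\sum_k\Big(\sum_l\frac{U_{il}U_{jl}\overline{U_{kl}}}{U_{ol}}\Big)\beta_k .$$

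The categories in the following theorem are constructed in §§4–5.

**Theorem** (Lacabanne [L, Theorems 3.5 and 4.5]).

**(A)** *Let $1\le n\le d$ and $p\in\mathbb Z$. The (super)fusion category $\widetilde{\mathcal D}_{n,q}$ of quantum $\mathfrak{gl}_n$, with the pivotal structure attached to $p$, categorifies $(F_q,t_q,o_{n,p})$.*

**(B)** *For any family, let $p_1,\dots,p_r$ be any integers such that $o=(o_{n_1,p_1},\dots,o_{n_r,p_r})$ lies in $\Xi$. The degree-zero subcategory $\widetilde{\mathcal E}$ of $\widetilde{\mathcal D}_{n_1,\xi^{-1}}\boxtimes\dots\boxtimes\widetilde{\mathcal D}_{n_r,\xi^{-1}}$, with the pivotal structure attached to $(p_i)$, categorifies $(\mathcal S,\mathrm{Fr},o)$.*

### 1.3. Previous work and what is new

Malle [Ma] defined these data and proved their $SL_2(\mathbb Z)$ relations. Cuntz [C] expressed them through exterior powers and used Schur functions to prove that the structure constants are integers. Bonnafé and Rouquier [BR] categorified the case of cyclic groups. Lacabanne introduced the super framework [L1], treated some further families [L2], and proved the general theorem [L]. To my knowledge, that is the only previous proof. The later paper [LTV] concerns a family of $G(M,M,N)$ and uses the modularity of quantum $\mathfrak{sl}_N$.

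What is new here is the proof. In [L], the structure of each category is determined first and compared with the Fourier matrix at the end. We make the comparison first, and the structural steps become linear algebra.

| Step | In [L] | Here |
|---|---|---|
| Transparent objects for $\mathfrak{gl}_n$ | Positivity of dimensions, Pieri rule, list of invertible objects and their action, congruences for twists (2.7, 2.8) | Rows of a unitary matrix are independent |
| Labelling the simple objects | Case analysis on weights (2.9, 3.4) | Sliding along a periodic subset of $\mathbb Z$ |
| Normalizing $S$ | Global dimension for $\mathfrak{sl}_n$, Weyl denominator formula, computation of $\bar{\mathbf 1}$ (2.10–2.12) | A row of a unitary matrix has norm 1 |
| Non-degeneracy of $\widetilde{\mathcal E}$ | A second classification of transparent objects (4.2) | Averaging over translations |
| Grothendieck ring | General Verlinde theorems of [L1] | Inverting a unitary matrix |

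We use no result of [L], [L1], [C] or [Ma], and no modularity theorem or fusion rule for quantum groups. The only facts quoted about quantum groups are (Q1) and (Q2) in §3. They are needed to define the categories, and [L] starts from them too.

Some ingredients are classical. For simple Lie algebras, the highest-weight evaluation of the Hopf link and the use of Fourier orthogonality to prove modularity are standard; see [BK, §3.3]. Labelling by subsets of $\mathbb Z/d$ is the free-fermion picture of the quantum cohomology of Grassmannians; see [KS].

## 2. What unitarity gives

For a simple object $Y$, the partial trace over $X$ of the double braiding on $Y\otimes X$ is a scalar $h_Y(X)$. Thus
$$h_{\mathbf 1}=\dim,\qquad S_{Y,X}=\dim(Y)\,h_Y(X).$$
The map $h_Y$ is a ring homomorphism $\mathrm{Gr}\to\mathbb C$. Like any trace, it is additive and changes sign under odd isomorphisms. To see that it is multiplicative, take the partial trace over $X'$ and then over $X$ in the hexagon identity
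$$c_{X\otimes X',Y}\,c_{Y,X\otimes X'}=(c_{X,Y}\otimes1)(1\otimes c_{X',Y}c_{Y,X'})(c_{Y,X}\otimes1).$$

**Lemma 1.** *Let $\mathcal A$ be as in §1.2, with $\dim X^*=\overline{\dim X}$ for all $X$. Let $U$ be a symmetric unitary matrix with no zero in row $o$. Suppose that*

- *(a) $S_{ij}=\sigma_i\sigma_jU_{ij}/U_{oo}$ for some signs $\sigma_i$ with $\sigma_o=1$;*
- *(b) the complex conjugate of row $o$ of $U$ is $\pm$ some row $\bar o$ of $U$.*

*Then $\mathcal A$ is non-degenerate, and (C1) and (C3) hold.*

*Proof.* By (a), the rows of $S$ are linearly independent. The row of a transparent simple object is proportional to row $o$, so $\mathcal A$ is non-degenerate.

We have $\dim X_j=S_{oj}=\sigma_jU_{oj}/U_{oo}$, so $\dim\mathcal A=|U_{oo}|^{-2}$. By (b),
$$\dim X_j^*=\overline{\dim X_j}=\sigma_jU_{\bar oj}/U_{\bar oo}=S_{\bar oj}/\dim X_{\bar o}.$$
Hence $\bar{\mathbf 1}=X_{\bar o}$, and it is unique because the rows of $S$ are independent. Again by (b), $\dim\bar{\mathbf 1}=\pm\overline{U_{oo}}/U_{oo}$. So $\dim\mathcal A\cdot\dim\bar{\mathbf 1}=\pm U_{oo}^{-2}$, and (a) becomes (C1).

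Finally, $h_{X_l}(\beta_i)=U_{il}/U_{ol}$. Write $\beta_i\beta_j=\sum_kM_k\beta_k$ and apply $h_{X_l}$. This gives $U_{il}U_{jl}/U_{ol}=\sum_kM_kU_{kl}$ for all $l$. Inverting the unitary matrix $U$ gives (C3). ∎

## 3. Quantum $\mathfrak{gl}_n$

### 3.1. Standard facts

Fix $1\le n\le d$ and $p\in\mathbb Z$, and write $F=F_q$ and $t=t_q$. Consider finite-dimensional weight modules for Lusztig's quantum group of $\mathfrak{gl}_n$ at $q$. Weights lie in $\mathbb Z^n$, with its usual scalar product. Put
$$\rho=(n-1,\dots,1,0),\qquad \kappa=2\rho+(2p+d)(1,\dots,1).$$

**(Q1)** These modules form a braided pivotal category (see [CP, §10.1]). The $R$-matrix is triangular: for vectors $x,y$ of weights $\nu,\mu$,
$$c(x\otimes y)=q^{\langle\nu,\mu\rangle}\,y\otimes x+\sum y'\otimes x',$$
where each $y'$ has weight strictly below $\mu$. The sum is absent if $x$ is a highest weight vector. The *pivotal structure attached to $p$* is given by the operator acting on weight $\nu$ as $q^{\langle\nu,\kappa\rangle}$. Categorical traces are ordinary traces with this operator inserted.

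**(Q2)** Tilting modules modulo negligible morphisms form a semisimple category $\mathcal C$, which inherits these structures. Its simple objects are the Weyl modules $V_\lambda$ with $\lambda_1\ge\dots\ge\lambda_n$ and $\lambda_1-\lambda_n\le d-n$. Their characters are given by Weyl's formula. (See [AP]; for $\mathfrak{gl}_n$, see [AS, §§2–3]; for non-spherical pivotal structures, see [EO].)

Dualizing negates weights, so $\dim X^*=\overline{\dim X}$. All weights of $V_\lambda$ have sum $|\lambda|$, so $\deg V_\lambda=|\lambda|$ defines a $\mathbb Z$-grading of the tensor category $\mathcal C$.

### 3.2. Windows

Call $a\in\mathbb Z^n$ a *window* if $a_1<\dots<a_n<a_1+d$. Put $u=(p,p+1,\dots,p+n-1)$. For a window $a$, let $X_a=V_\lambda$, where $\lambda$ is $a-u$ read backwards. By (Q2), this lists each simple object of $\mathcal C$ exactly once. We have $X_u=\mathbf 1$ and $\deg X_a=|a|-|u|$, and Weyl's formula reads
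$$\operatorname{ch}X_a(z_1,\dots,z_n)=\det(z_k^{a_j})\big/\det(z_k^{u_j}).\tag{1}$$

A window is a run of $n$ successive elements of the periodic set $\{a_1,\dots,a_n\}+d\mathbb Z$. The bijection
$$\tau a=(a_2,\dots,a_n,a_1+d)$$
slides it one step along that set. Hence each $\tau$-orbit contains exactly one element of $I_n$, namely the run starting at the first non-negative element. From the definitions,
$$|\tau a|=|a|+d,\qquad F(\tau a,b)=(-1)^{n-1}F(a,b),\qquad t(\tau a)=t(a).\tag{2}$$

**Lemma 2.** *For windows $a,b$, we have $F(u,b)\ne0$ and*
$$h_{X_b}(X_a)=(-1)^{|a|-|u|}\frac{F(a,b)}{F(u,b)},\qquad S_{X_b,X_a}=(-1)^{|a|+|b|}\frac{F(a,b)}{F(u,u)},\qquad \theta_{X_b}=\frac{t(b)}{t(u)}.$$

*Proof.* The number $F(u,b)$ is a non-zero multiple of the Vandermonde determinant of the distinct numbers $q^{2b_k}$.

Let $v\in X_b$ be a highest weight vector, of weight $\mu$, and let $x\in X_a$ have weight $\nu$. By (Q1), the double braiding sends $v\otimes x$ to $q^{2\langle\mu,\nu\rangle}v\otimes x$, plus terms whose first factor has weight below $\mu$. Taking the partial trace and reading off the coefficient of $v$ gives
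$$h_{X_b}(X_a)=\sum_\nu\dim_{\mathbb C}(X_a)_\nu\;q^{\langle\nu,\,2\mu+\kappa\rangle}.$$
Read backwards, $2\mu+\kappa$ is $(2b_k+d)_k$. Since $q^d=-1$, the sum is $\operatorname{ch}X_a(-q^{2b_1},\dots,-q^{2b_n})$, and (1) gives the first formula. Multiplying by $\dim X_b=h_{X_u}(X_b)$ gives the second.

For $x\in X_b$ of weight $\nu$, we have $c(v\otimes x)=q^{\langle\mu,\nu\rangle}x\otimes v$. In the partial trace over a weight basis containing $v$, only $x=v$ contributes. Thus $\theta_{X_b}=q^{\langle\mu,\mu+\kappa\rangle}$, and
$$\langle\mu,\mu+\kappa\rangle=\sum_k(b_k-u_k)(b_k+u_k+d)=\sum_k(b_k^2+db_k)-\sum_k(u_k^2+du_k).\qquad∎$$

**Lemma 3.** *Let $\varepsilon=X_{\tau u}$ and $s=(-1)^{d+n-1}$. Then $X_a\otimes\varepsilon\cong X_{\tau a}$ for every window $a$. The object $\varepsilon$ is invertible and transparent, with $\dim\varepsilon=s$, $\theta_\varepsilon=1$ and $c_{\varepsilon,\varepsilon}=s\cdot\mathrm{id}$.*

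*Proof.* By Lemma 2 and (2), $\theta_\varepsilon=1$ and $h_{X_b}(\varepsilon)=s$ for every window $b$. In particular, $\dim\varepsilon=s$.

By the grading, $[X_a][\varepsilon]=\sum_eM_e[X_e]$, where $e$ runs over the windows with $|e|=|a|+d$. Applying $h_{X_b}$ gives
$$\sum_eM_eF(e,b)=(-1)^{n-1}F(a,b)=F(\tau a,b)\qquad(b\in I_n).$$
Distinct windows with the same sum lie in distinct $\tau$-orbits. So, up to sign, the vectors $F(e,\cdot)$ are distinct rows of a unitary matrix, and they are linearly independent. Therefore $X_a\otimes\varepsilon\cong X_{\tau a}$. Taking $a=\tau^{-1}u$ shows that $\varepsilon$ is invertible.

The double braiding on the simple object $X_b\otimes\varepsilon$ is a scalar. Taking the partial trace shows that this scalar is $h_{X_b}(\varepsilon)/\dim\varepsilon=1$, so $\varepsilon$ is transparent. In the same way, $c_{\varepsilon,\varepsilon}$ is the scalar $\theta_\varepsilon/\dim\varepsilon=s$. ∎

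## 4. Proof of (A)

The category $\widetilde{\mathcal D}_{n,q}$ is obtained from $\mathcal C$ by adjoining an isomorphism $\varepsilon\cong\mathbf 1$, which is even if $s=1$ and odd if $s=-1$. This is the modularization of Bruguières and Müger [Br, Mü], or its super version [L1, §4]. We recall the construction. The objects are those of $\mathcal C$, and
$$\operatorname{Hom}(X,Y)=\bigoplus_{k\in\mathbb Z}\operatorname{Hom}_{\mathcal C}(X,Y\otimes\varepsilon^k),$$
where the $k$-th summand is odd exactly when $s^k=-1$. To compose or tensor morphisms, one braids the powers of $\varepsilon$ to the right and multiplies them. The identifications $\varepsilon^k\otimes\varepsilon^l\cong\varepsilon^{k+l}$ can be chosen associative because $H^3(\mathbb Z,\mathbb C^\times)=0$.

Lemma 3 supplies what the construction needs. The equality $c_{\varepsilon^k,\varepsilon^l}=s^{kl}$ gives the interchange law with its Koszul sign. Transparency makes the braiding natural for the new morphisms. The equality $\theta_{Y\otimes\varepsilon}=\theta_Y\otimes1$ does the same for the twist, and hence for the pivotal structure. Dimensions, twists and entries of $S$ are those of $\mathcal C$.

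By Lemma 3, and since $\tau$ acts freely, the new space $\operatorname{Hom}(X_a,X_b)$ is spanned by an isomorphism if $a$ and $b$ lie in the same $\tau$-orbit, and is zero otherwise. So $\widetilde{\mathcal D}_{n,q}$ is a (super)fusion category with simple objects indexed by $I_n$. It is an ordinary fusion category when $n\not\equiv d\pmod2$.

Write $o=o_{n,p}$. For each $a\in I_n$, choose any window $\hat a$ in its orbit, with $\hat o=u$, and take $Y_a=X_{\hat a}$ as representative. By Lemma 2, (2) and the symmetry of $F$, there are signs $\sigma_a$ with
$$S_{ab}=\sigma_a\sigma_b\,\frac{F(a,b)}{F(o,o)},\qquad\theta_{Y_a}=\frac{t(a)}{t(o)}.\tag{3}$$
Negating all the signs if necessary, we may assume $\sigma_o=1$. Viewing $a$ as a subset of $\mathbb Z/d$, we also have
$$\overline{F(a,b)}=\pm F(-a,b).\tag{4}$$
The sign comes from reordering the rows of a determinant, so it does not depend on $b$.

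Thus (C2) holds, and Lemma 1 applies to the unitary matrix $U=F$. This proves (A). ∎

## 5. Proof of (B)

Take $q=\xi^{-1}$. Since $\deg\varepsilon=d$, each category $\widetilde{\mathcal D}_{n_i,q}$ is graded by $\mathbb Z/d$. Their product has simple objects
$$Y_f=Y_{f_1}\boxtimes\dots\boxtimes Y_{f_r},\qquad f\in P:=I_{n_1}\times\dots\times I_{n_r},$$
and $Y_f$ has total degree $|f|-|o|$ modulo $d$. Let $\widetilde{\mathcal E}$ be the full subcategory of total degree zero. It is closed under tensor products and duals. Since $o\in\Xi$, its simple objects are the $Y_f$ with $f\in\Xi$.

Twists and entries of $S$ multiply over the factors. So (3) gives, with $\sigma_f=\prod_i\sigma_{f_i}$,
$$S_{fg}=\sigma_f\sigma_g\,\frac{K(f,g)}{K(o,o)},\qquad\theta_{Y_f}=\frac{\mathrm{Fr}(f)}{\mathrm{Fr}(o)}.\tag{5}$$

We claim that the symmetric matrix $U=\sqrt d\,K|_{\Xi\times\Xi}$ is unitary. (Cuntz proves this by expanding the determinants [C, Proposition 5.2].) The full matrix $K$ is a Kronecker product of unitary matrices, so
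$$\sum_{g\in P}K(f,g)\,\overline{K(f',g)}=\delta_{ff'}.\tag{6}$$
Let $g+1\in P$ be obtained by translating every subset $g_i\subseteq\mathbb Z/d$ by $1$. Then
$$K(f,g+1)=\pm\,q^{2|f|}K(f,g),$$
where the sign comes from reordering columns and depends only on $g$. For $f,f'\in\Xi$, we have $|f|\equiv|f'|\pmod d$, so the summand in (6) is invariant under $g\mapsto g+1$. On the other hand,
$$|g+1|\equiv|g|+\sum_i n_i\equiv|g|+1\pmod d.$$
Hence each of the $d$ residues of $|g|$ contributes equally to (6). The sum over $g\in\Xi$ is therefore $\delta_{ff'}/d$, which proves the claim.

Row $o$ of $U$ has no zero, by Lemma 2, and (5) gives hypothesis (a) of Lemma 1. Since $2m\binom d2\equiv0\pmod d$, we have $-o\in\Xi$, so (4) gives hypothesis (b).

The hypotheses of Lemma 1 are preserved when $U$ is conjugated by a diagonal matrix of signs. They are also preserved when $U$ is multiplied by $\gamma$, because $\bar\gamma=\pm\gamma$. So the lemma applies to $\mathcal S$. Together with the twists in (5), this proves (B). ∎

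## 6. Agreement with the statements in [L]

Our categories and labels are those of [L].

- The pivotal structure attached to $p$ is $a_{2p+d,-}$ there. Our $\varepsilon$ has highest weight $(d-n+1,1,\dots,1)$, so it is the object $\varepsilon$ there.
- By the non-degeneracy in (A), every transparent simple object of $\mathcal C$ is a power of $\varepsilon$. So the construction in §4 does kill the whole symmetric center.
- In [L], one first trivializes $\varepsilon^2$ and then $\varepsilon$. This only groups the summands of our Hom spaces by the parity of $k$. Passing to total degree zero commutes with both steps, since each $\varepsilon$ has degree $0$ modulo $d$.
- The highest weight of $X_a$ is $\iota_p(a)$ there, and the labelling $\tilde\iota_p$ is one of our permitted choices of $\hat a$. The element $o$ in (B) is $f_0$ there.
- The matrix $\bigwedge^nT$ of [L] has diagonal entries $\zeta_{24}^{n(d-1)}t_\xi(a)$, and $t_\xi(u)=\xi^{\langle\rho,\rho\rangle+pn(p+d)+(2p+d)\binom n2}$. So (C2) gives exactly the constant $\zeta_*$ of [L, Theorem 3.5].

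Thus (A) with $q=\xi$ is [L, Theorem 3.5], and (B) is [L, Theorem 4.5], including non-degeneracy and the statements about Grothendieck rings.
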